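\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ad}{\mathbb{A}}

\begin{document}
\title{\bf\Large Exact Tur\'an theorems under $(t,p)$-norms for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(t,p)$-norm of a hypergraph is obtained by raising the degree of every $t$-set of vertices to the power $p$ and summing. We prove that, for every $p\in(0,1)$, the $(2,p)$-Tur\'an density of the generalized triangle $F_5$ is the maximum of $(k-1)/k^{1+p}$ over all $k\equiv1,3\pmod 6$. This settles a conjecture of Chen, I\v{l}kovi\v{c}, Le\'on, Liu and Pikhurko. For large $n$ we also find the exact $(2,p)$-Tur\'an number of $F_5$, and show that every extremal $3$-graph is a balanced blowup of a Steiner triple system.

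For the expansion of an edge-critical graph of chromatic number greater than the uniformity, we show that the generalized Tur\'an graph is the unique extremal hypergraph for all $t$, all $p\in(0,1)$ and all large $n$. Exact results for these two problems were previously known for $p\ge1$.

\medskip
\textbf{Keywords:} hypergraph Tur\'an problems, degree powers, generalized triangle, Steiner triple systems, expansions.
\end{abstract}

\section{Introduction}

An \textbf{$r$-graph} $\HH$ is a family of $r$-subsets, called edges, of a finite set $V(\HH)$. The \textbf{degree} $d_\HH(T)$ of a set $T$ is the number of edges containing it. For integers $r>t\ge1$ and a real number $p>0$, the \textbf{$(t,p)$-norm} of $\HH$ is
\[
\norm{\HH}_{t,p}\coloneqq\sum_{T\in\binom{V(\HH)}{t}}d_\HH(T)^p .
\]
Given an $r$-graph $F$, let $\ex_{t,p}(n,F)$ be the largest $(t,p)$-norm of an $F$-free $r$-graph on $n$ vertices. We call an $r$-graph attaining it \textbf{extremal}. The \textbf{$(t,p)$-Tur\'an density} of $F$ is
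\[
\pi_{t,p}(F)\coloneqq\lim_{n\to\infty}\frac{t!\cdot\ex_{t,p}(n,F)}{n^{t+p(r-t)}} .
\]

For $p=1$ this is Tur\'an's problem. Other exponents were considered by Caro--Yuster~\cite{CY} for graphs and by Balogh--Clemen--Lidick\'y~\cite{BCL} for hypergraphs with $p=2$. The general problem was set up by Chen--I\v{l}kovi\v{c}--Le\'on--Liu--Pikhurko~\cite{CILLP}. For $p\ge1$ they obtained exact results for the generalized triangle and for expansions of edge-critical graphs. Their proofs use symmetrization and degree-stability, both of which fail for $p<1$. In that range their results are asymptotic, and for the generalized triangle they cover only some values of $p$. Exact results with $p<1$ were recently obtained by Zhao--Wang~\cite{ZW} for intersecting families and for hypergraphs of bounded matching number.

In this paper we solve both problems of~\cite{CILLP} exactly for every $p\in(0,1)$ and all large $n$.

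\subsection{The generalized triangle}

The \textbf{generalized triangle} is the $3$-graph $F_5\coloneqq\{123,124,345\}$. Its Tur\'an number was found for large $n$ by Frankl--F\"uredi~\cite{FF}, following work of Bollob\'as~\cite{Bol}; see also Keevash--Mubayi~\cite{KM}.

A \textbf{Steiner triple system} is a $3$-graph that covers each pair of its vertices exactly once. Write $\mathrm{STS}(k)$ for the set of such systems on $[k]$. For $k\ge3$ it is nonempty exactly when $k$ lies in
\[
\Ad\coloneqq\{k\ge3\colon k\equiv1,3\pmod 6\}.
\]
Given $\cS\in\mathrm{STS}(k)$ and disjoint sets $V_1,\dots,V_k$, the \textbf{blowup} $\cS(V_1,\dots,V_k)$ consists of all triples with one vertex in each of $V_i,V_j,V_l$ for some $ijl\in\cS$. It is \textbf{balanced} if the part sizes differ by at most one. All such blowups are $F_5$-free, and a balanced one on $n$ vertices has $(2,p)$-norm $\bigl(\frac{k-1}{2k^{1+p}}+o(1)\bigr)n^{2+p}$. We call $k\in\Ad$ \textbf{$p$-optimal} if it maximizes $(k-1)/k^{1+p}$ over $\Ad$.

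It was shown in~\cite[Theorems~1.2 and~1.3]{CILLP} that these blowups are asymptotically best for $p\in[1/2,1]$, and for $p$ in certain intervals with left endpoints $1/(k-1)$, where $k\in\Ad$ and $k\ge7$. The intervals given there have total length less than $0.01$. According to~\cite[Conjecture~6.1]{CILLP}, for every $p\in(0,1/2)$ the density $\pi_{2,p}(F_5)$ is attained by blowups, not necessarily balanced, of some Steiner triple system. Our first theorem proves this conjecture and identifies the systems and the part sizes.

\begin{theorem}\label{THM:density}
For every $p\in(0,1)$,
\[
\pi_{2,p}(F_5)=\max_{k\in\Ad}\frac{k-1}{k^{1+p}} .
\]
Moreover, for every $\delta>0$ there are $\varepsilon>0$ and $N_0$ with the following property. If $\HH$ is an $F_5$-free $3$-graph on $n\ge N_0$ vertices with $\norm{\HH}_{2,p}\ge(1-\varepsilon)\ex_{2,p}(n,F_5)$, then $|\HH\triangle\BB|\le\delta n^3$ for some balanced blowup $\BB$ of a Steiner triple system of $p$-optimal order.
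\end{theorem}

Let $k^+$ be the successor of $k$ in $\Ad$, and put
\begin{equation}\label{equ:pk}
p_k\coloneqq\frac{\log(1-1/k^+)-\log(1-1/k)}{\log k^+-\log k}.
\end{equation}
As $p$ decreases through $p_k$, the optimal order jumps from $k$ to $k^+$. The first values are $p_3\approx0.2966$, $p_7\approx0.1447$ and $p_9\approx0.1026$. For example, $\pi_{2,1/4}(F_5)=6/7^{5/4}$ comes from the Fano plane.

Our second theorem is exact. Let $T^r(n,\ell)$ be the balanced complete $\ell$-partite $r$-graph on $n$ vertices. Let $b(n,k)$ be the largest number of edges in an $n$-vertex balanced blowup of a member of $\mathrm{STS}(k)$. A closed formula for $b(n,k)$ is given in Lemma~\ref{LEM:blowup}.

\begin{theorem}\label{THM:exact}
For every $p\in(0,1)$ there is $N_0$ such that the following statements hold for $n\ge N_0$.
\begin{enumerate}[label=(\roman*)]
\item Every extremal $3$-graph for $\ex_{2,p}(n,F_5)$ is a balanced blowup, with $b(n,k)$ edges, of a Steiner triple system of $p$-optimal order $k$.
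\item Writing $q_k\coloneqq\lfloor n/k\rfloor$ and $D_k\coloneqq(q_k+1)^p-q_k^p$, we have
\[
\ex_{2,p}(n,F_5)=\max_{k\text{ is $p$-optimal}}\Bigl\{(q_k^p-q_kD_k)\,|T^2(n,k)|+3D_k\,b(n,k)\Bigr\}.
\]
\end{enumerate}
\end{theorem}

In particular, $T^3(n,3)$ is the unique extremal $3$-graph for $p\in(p_3,1)$.

As in~\cite{CILLP}, we begin by using H\"older's inequality to pass to the edge density $y$ and the shadow density $x$. The known bound $y\le x(1-x)$ of Liu--Mubayi~\cite{LM} does not detect that Steiner triple systems exist only for certain orders, and we need a stronger one. We maximize $y^px^{1-p}$ over vertex weights and sum the Lagrange conditions over a largest clique of the shadow. In a counterexample, this bounds the clique number below $k^+$. Symmetrizing a \emph{linear} function of $x$ and $y$ then leaves a partial Steiner triple system on fewer than $k^+$ vertices. If it has more than $k$ vertices, parity and divisibility force it to miss enough pairs to give a contradiction.

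\subsection{The expansion of graphs}

The \textbf{expansion} $H_F^r$ of a graph $F$ is formed by enlarging each edge of $F$ with $r-2$ vertices of its own. The Tur\'an problem for expansions of cliques was solved by Mubayi~\cite{Mub} and Pikhurko~\cite{Pik}. A graph is \textbf{edge-critical} if deleting some edge lowers its chromatic number.

For $\chi(F)>r$, the density $\pi_{t,p}(H_F^r)$ was determined in~\cite{CILLP} for all $p>0$. For edge-critical $F$, the exact value was obtained there when $p\ge1$. We supply the remaining range.

\begin{theorem}\label{THM:expansion}
Let $\ell\ge r>t\ge1$ be integers, let $p\in(0,1)$, and let $F$ be an edge-critical graph with $\chi(F)=\ell+1$. For all large $n$, the unique extremal $r$-graph for $\ex_{t,p}(n,H_F^r)$ is $T^r(n,\ell)$.
\end{theorem}

Section~\ref{SEC:prelim} collects preliminary results, and Section~\ref{SEC:weighted} proves inequalities for weighted $3$-graphs. Theorems~\ref{THM:density}, \ref{THM:exact} and~\ref{THM:expansion} are proved in Sections~\ref{SEC:density}, \ref{SEC:exact} and~\ref{SEC:expansion}, respectively. The last two proofs follow the stability method of Simonovits~\cite{Sim}.

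\section{Preliminaries}\label{SEC:prelim}

For an $r$-graph $\HH$, let $\partial_{r-t}\HH$ be the family of $t$-sets of positive degree. The \textbf{shadow} of $\HH$ is $\partial\HH\coloneqq\partial_1\HH$. The \textbf{link} of a vertex $u$ is $L_\HH(u)\coloneqq\{E\setminus\{u\}\colon u\in E\in\HH\}$. For a $3$-graph we put $N_\HH(uv)\coloneqq\{z\colon uvz\in\HH\}$.

A $3$-graph is \textbf{cancellative} if $N_\HH(uv)$ is independent in $\partial\HH$ for every pair $uv$. Equivalently, vertices that are adjacent in $\partial\HH$ have disjoint links. A $3$-graph is \textbf{linear} if every pair has degree at most one, and its \textbf{leave} is then the graph of pairs of degree zero.

Concavity of $z\mapsto z^p$ gives the following two inequalities, which were also used in~\cite{CILLP}.

\begin{fact}\label{FACT:holder}
For $p\in(0,1)$ and $r$-graphs $\HH,\HH'$,
\[
\norm{\HH\cup\HH'}_{t,p}\le\norm{\HH}_{t,p}+\norm{\HH'}_{t,p}
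\quad\text{and}\quad
\norm{\HH}_{t,p}\le\Bigl(\tbinom rt|\HH|\Bigr)^p|\partial_{r-t}\HH|^{1-p}.
\]
In particular, changing $o(n^r)$ edges of an $n$-vertex $r$-graph changes its norm by $o(n^{t+p(r-t)})$.
\end{fact}

The next fact is standard.

\begin{fact}\label{FACT:F5}
Let $\HH$ be an $F_5$-free $3$-graph on $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item If $uv\in\partial\HH$, then $|L_\HH(u)\cap L_\HH(v)|\le n$.
\item If $z,z'\in N_\HH(uv)$ are distinct, then $d_\HH(zz')\le2$.
\item $\HH$ can be made cancellative by deleting at most $n^2$ edges.
\end{enumerate}
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:F5}]
If $uvz\in\HH$, then every pair in $L_\HH(u)\cap L_\HH(v)$ contains $z$. This gives (i). In (ii), we have $N_\HH(zz')\subset\{u,v\}$. For (iii), delete all edges containing a pair of degree at most two, and apply (ii).
\end{proof}

For every integer $i\ge1$, put
\[
x_i\coloneqq1-\frac1i\qquad\text{and}\qquad y_i\coloneqq x_i(1-x_i)=\frac{i-1}{i^2}.
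\]
Thus $(k-1)/k^{1+p}=y_k^px_k^{1-p}$. For $k\in\Ad$ with $k\ge7$, let $k^-$ be the predecessor of $k$ in $\Ad$. We use the convention $p_{3^-}\coloneqq1$.

\begin{lemma}\label{LEM:pk}
The numbers $p_k$ decrease strictly to $0$, and for $p\in(0,1)$ an order $k\in\Ad$ is $p$-optimal exactly when $p_k\le p\le p_{k^-}$. In this case $\beta\coloneqq1/p-1$ satisfies
\begin{equation}\label{equ:beta}
0<\beta<k\le\tfrac32(k-1),\qquad\text{and}\qquad\beta<\tfrac{12}5\ \text{ if }k=3 .
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:pk}]
By~\eqref{equ:pk}, $p_k$ is the mean of $1/(s-1)$ under the probability measure on $[k,k^+]$ with density proportional to $1/s$. Hence $1/(k^+-1)<p_k<1/(k-1)$, which gives the monotonicity and the limit. The order $k$ is at least as good as $k^+$ exactly when $p\ge p_k$, which gives the description of the optimal orders.

The mean of $s$ is less than $(k+k^+)/2\le k+2$. So Jensen's inequality yields $p_k>1/(k+1)$, and hence $\beta<k$. Finally, $p_3>5/17$ is equivalent to $3^{39}>7^{22}$, and indeed $3^{39}>4\cdot10^{18}>7^{22}$.
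\end{proof}

We use two stability theorems, which we state for sequences.

\begin{theorem}[Liu~{\cite[Theorem~1.6]{Liu}}]\label{THM:Liu}
Let $k\in\Ad$. Suppose that $\HH$ ranges over a sequence of cancellative $3$-graphs on $n\to\infty$ vertices with $2|\partial\HH|/n^2\to x_k$ and $6|\HH|/n^3\to y_k$. Then, after deleting $o(n^3)$ edges, $\HH$ is contained in a blowup of a member of $\mathrm{STS}(k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.5]{CILLP}}]\label{THM:CILLP}
Let $\ell\ge r>t\ge1$, $p\in(0,1)$ and $\chi(F)=\ell+1$. Every $n$-vertex $H_F^r$-free $r$-graph with $(t,p)$-norm $(1-o(1))\ex_{t,p}(n,H_F^r)$ can be made $\ell$-partite by deleting $o(n^r)$ edges.
\end{theorem}

Finally, we count the edges of blowups.

\begin{lemma}\label{LEM:blowup}
Fix $k\in\Ad$, and write $n=kq+a$ with $0\le a<k$. Then
\[
b(n,k)=\frac{k(k-1)}6q^3+\frac{a(k-1)}2q^2+\binom a2q+\tau(k,a),
\]
where
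\[
\tau(k,a)=\begin{cases}
\bigl\lfloor\frac a3\lfloor\frac{a-1}2\rfloor\bigr\rfloor-\mathbf 1_{\{a\equiv5\ (\mathrm{mod}\ 6)\}}&\text{if }a\le\frac{k-1}2,\\[3pt]
\frac{k(k-1)}6-\frac{a(k-a)}2&\text{if }a\ge\frac{k+1}2.
\end{cases}
\]
Moreover, if an $n$-vertex blowup of a member of $\mathrm{STS}(k)$ has parts of size $(1/k+o(1))n$ and is not balanced, then for large $n$ it has fewer than $b(n,k)$ edges.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:blowup}]
A blowup of $\cS\in\mathrm{STS}(k)$ with part sizes $q+\delta_i$, where $\sum_i\delta_i=a$, has
\begin{equation}\label{equ:count}
\frac{k(k-1)}6q^3+\frac{a(k-1)}2q^2+\frac q2\Bigl(a^2-\sum_i\delta_i^2\Bigr)+\sum_{ijl\in\cS}\delta_i\delta_j\delta_l
\end{equation}
edges. It is balanced exactly when all $\delta_i$ lie in $\{0,1\}$. So the formula for $b(n,k)$ holds if $\tau(k,a)$ is taken to be the largest number of triples spanned by $a$ vertices in a member of $\mathrm{STS}(k)$.

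We now evaluate this number. The first expression for $\tau(k,a)$ is the maximum size of a linear $3$-graph on $a$ vertices~\cite{Sch}. By Bryant--Horsley~\cite{BH}, every such $3$-graph extends to a member of $\mathrm{STS}(k)$ when $k\ge2a+1$. For the second expression, note that exactly $a(k-a)/2$ triples meet both a given $a$-set and its complement. The complement can be chosen to span no triple when $k-a\le(k-1)/2$, because some member of $\mathrm{STS}(k)$ has an independent set of size $(k-1)/2$ by Sauer--Sch\"onheim~\cite{SS}.

If the blowup is not balanced, then $\sum_i\delta_i^2\ge a+2$, and so $\sum_i\delta_i^2-a\ge\frac1k\sum_i\delta_i^2$. When all $\delta_i$ are $o(n)$, the last term of~\eqref{equ:count} is $o(q)\sum_i\delta_i^2$. Hence~\eqref{equ:count} is less than $b(n,k)$.
\end{proof}

\section{General properties of weighted cancellative $3$-graphs}\label{SEC:weighted}

Throughout this section, $\HH$ is a cancellative $3$-graph. A \textbf{weighting} $w$ assigns to its vertices nonnegative reals $w_u$ with sum $1$. Put
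\[
x(w)\coloneqq2\sum_{uv\in\partial\HH}w_uw_v\qquad\text{and}\qquad y(w)\coloneqq6\sum_{uvz\in\HH}w_uw_vw_z .
\]
Let $\omega(w)$ be the clique number of the graph that $\partial\HH$ induces on the support of $w$. The shadow is always that of the whole of $\HH$, even when some weights vanish. For a vertex $u$, put
\[
X_u\coloneqq\sum_{v\colon uv\in\partial\HH}w_v\qquad\text{and}\qquad Y_u\coloneqq2\sum_{vz\in L_\HH(u)}w_vw_z .
\]
Then $\partial x/\partial w_u=2X_u$ and $\partial y/\partial w_u=3Y_u$, while $\sum_uw_uX_u=x$ and $\sum_uw_uY_u=y$. We call $w$ \textbf{$\lambda$-stationary} if $3Y_u+2\lambda X_u$ is constant on the support of $w$. In that case
\begin{equation}\label{equ:stationary}
3Y_u+2\lambda X_u=3y+2\lambda x\qquad\text{whenever }w_u>0 .
\end{equation}

The first lemma combines~\eqref{equ:stationary} with the disjointness of the links of a clique. Liu--Mubayi~\cite{LM} used that disjointness in an induction, and the variational viewpoint is in the spirit of Razborov~\cite{Raz}.

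\begin{lemma}\label{LEM:clique}
If $w$ is $\lambda$-stationary for some $\lambda\ge0$, and $m=\omega(w)$, then
\[
m(3y+2\lambda x)\le3x+2\lambda(m-1).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:clique}]
Let $U$ be a clique of size $m$ in the support. The links of its vertices are disjoint subgraphs of $\partial\HH$, so $\sum_{u\in U}Y_u\le x$. No vertex of the support is adjacent to all of $U$, so $\sum_{u\in U}X_u\le m-1$. Now sum~\eqref{equ:stationary} over $U$.
\end{proof}

The next lemma starts with the usual shifting of weights, as in~\cite{MS,FR,Sid}.

\begin{lemma}\label{LEM:sym}
Let $w$ be a weighting and let $\lambda\ge0$. There is a weighting $w'$ whose support $U$ is a clique of $\partial\HH$ of size $m\le\omega(w)$, such that $\HH[U]$ is linear and
\[
y(w)+\lambda x(w)\le y(w')+\lambda x(w')=y_m+\lambda x_m-\frac{Q}{m^3}.
\]
Here, with $\xi_u\coloneqq mw'_u$, with $A\coloneqq1+\lambda m/3$, and with $L$ the leave of $\HH[U]$,
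\[
Q\coloneqq A\sum_{u\in U}(\xi_u-1)^2+2\sum_{uv\in L}\xi_u\xi_v .
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:sym}]
Among the weightings supported inside the support of $w$, let $w'$ maximize $y+\lambda x$ and, subject to this, have the smallest support. Both $x$ and $y$ change affinely when weight is moved between two vertices that are nonadjacent in $\partial\HH$. Hence $U$ is a clique. Since $\HH$ is cancellative, $\HH[U]$ is linear.

Evaluate all quantities at $w'$, and put $\rho\coloneqq2\sum_{uv\in L}w'_uw'_v$. We have $\sum_{u\in U}X_u=m-1$ and $\sum_{u\in U}Y_u=x-\rho$. By the Lagrange conditions, $w'$ is $\lambda$-stationary. Summing~\eqref{equ:stationary} over $U$ gives $m(3y+2\lambda x)=3(x-\rho)+2\lambda(m-1)$, that is,
\[
y+\lambda x=\frac{x-\rho}m+\frac{2\lambda}3x_m+\frac\lambda3x .
\]
It remains to substitute $x=x_m-m^{-2}\sum_{u\in U}(\xi_u-1)^2$.
\end{proof}

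Lemma~\ref{LEM:sym} contains the weighted forms of the bounds of Bollob\'as~\cite{Bol} and Liu--Mubayi~\cite{LM}:
\begin{equation}\label{equ:known}
y\le\frac29,\qquad y+\lambda x\le\frac{(1+\lambda)^2}4\ \text{ for }\lambda\ge0,\qquad y\le x(1-x)\ \text{ if }x\ge\frac12 .
\end{equation}
For the first, take $\lambda=0$ and note that $y(w')=0$ if $m\le2$. The second holds since $y_m+\lambda x_m=x_m(1+\lambda-x_m)$. The third is the second with $\lambda=2x-1$.

We now improve on~\eqref{equ:known} when the clique number is less than $k^+$. Put $\lambda_3\coloneqq4/5$, and $\lambda_k\coloneqq1$ for $k\ge7$.

\begin{proposition}\label{PROP:linear}
Let $k\in\Ad$ and let $w$ be a weighting.
\begin{enumerate}[label=(\roman*)]
\item If $\omega(w)\le\min\{k+2,\,k^+-1\}$, then $y+\lambda_kx\le y_k+\lambda_kx_k$.
\item If $k^+=k+4$ and $\omega(w)\le k+3$, then $y\le x_k(1-x)$.
\end{enumerate}
\end{proposition}
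\begin{proof}[Proof of Proposition~\ref{PROP:linear}]
Both statements have the form $y+\lambda x\le y_k+\lambda x_k$, with $\lambda=\lambda_k$ in (i) and $\lambda=1-1/k$ in (ii). Apply Lemma~\ref{LEM:sym} with this $\lambda$. It suffices to show that $Q\ge Q_0$, where
\[
Q_0\coloneqq m^3\bigl(y_m+\lambda x_m-y_k-\lambda x_k\bigr)=\frac{m^2(m-k)}k\Bigl(\lambda-1+\frac1k+\frac1m\Bigr).
\]
If $m\le k$, then $Q_0\le0\le Q$.

We first record a bound for even $m$. In this case every vertex has odd degree in $L$. With $\theta\coloneqq\min_u\xi_u$, we get $2\sum_{uv\in L}\xi_u\xi_v\ge\theta\sum_u\xi_u=\theta m$. Therefore
\begin{equation}\label{equ:even}
Q\ge A(1-\theta)^2+m\theta,\qquad\text{and hence}\qquad Q\ge A\ \text{ if }m\ge6,
\end{equation}
because $2A\le m$ for $m\ge6$. Statement (i) follows from the next two cases.

\medskip
\textbf{Case 1:} $m=k+1$ and $\lambda=\lambda_k$.

If $k\ge7$, then $Q_0=(k+1)(2k+1)/k^2<3<A\le Q$. If $k=3$, then $A=31/15$ and $Q_0=92/45$. Minimizing over $\theta$ in~\eqref{equ:even} gives $Q\ge4-4/A=64/31>92/45$.

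\medskip
\textbf{Case 2:} $m=k+2\equiv5\pmod6$ and $\lambda=\lambda_k$.

Here $Q_0=50/9$ if $k=3$, and $Q_0=4(k+1)(k+2)/k^2\le440/81$ if $k\ge9$. Both are less than $28/5$, so it is enough to prove $Q\ge28/5$.

All degrees in $L$ are even, so $L$ decomposes into cycles. Since $|L|\equiv\binom m2\equiv1\pmod3$, one of these cycles, say $C$, has length $c\ge4$. Thus
\[
Q\ge A\sum_{u\in U}(\xi_u-1)^2+2\sum_{uv\in C}\xi_u\xi_v .
\]
The right side is convex in $\xi$, since $A\ge2$. It is invariant under rotating $C$ and under permuting the vertices outside $C$. So its minimum subject to $\sum_u\xi_u=m$ is attained at a vector that is constant on $C$ and constant outside $C$.

If $c=m$, this gives $Q\ge2m\ge10$. Otherwise put $B\coloneqq Am/(m-c)$, and denote the constant on $C$ by $1+z$. Then
\[
Q\ge\min_{z\in\mathbb R}\,c\bigl(Bz^2+2(1+z)^2\bigr)=\frac{2cB}{B+2}.
\]
We have $B=35/3$ if $m=5$, and $B>A\ge14/3$ if $m\ge11$. As $c\ge4$, we obtain $Q\ge28/5$.

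\medskip
We turn to (ii). If $m\le k+2$, then $w'$ satisfies $y+\lambda x\le y_k+\lambda x_k$ for $\lambda=\lambda_k$ by (i), and for $\lambda=1-2/k$ by the second bound in~\eqref{equ:known}. It therefore satisfies this inequality for the intermediate value $\lambda=1-1/k$. One case remains.

\medskip
\textbf{Case 3:} $m=k+3$ and $\lambda=1-1/k$.

Here $Q_0=3m/k$. If $k\ge9$, then~\eqref{equ:even} gives $Q\ge A\ge41/9>4\ge Q_0$.

Let $k=3$, so that $m=Q_0=6$. A linear $3$-graph on six vertices either consists of two disjoint triples or is isomorphic to a subgraph of $\{123,145,246,356\}$. In both cases its leave contains a perfect matching $M$. Since
\[
2\sum_{uv\in M}\xi_u\xi_v=6+2\sum_{uv\in M}(\xi_u-1)(\xi_v-1)\ge6-\sum_{u\in U}(\xi_u-1)^2
\]
and $A\ge1$, we get $Q\ge6$.
\end{proof}

\section{Proof of Theorem~\ref{THM:density}}\label{SEC:density}

Let $\Omega\subset[0,1]^2$ be the closure of the set of points $(x(w),y(w))$, where $w$ ranges over all weightings of all cancellative $3$-graphs. The set $\Omega$ is compact, its points satisfy~\eqref{equ:known}, and it contains $(x_k,y_k)$ for every $k\in\Ad$.

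\subsection{The critical exponents}

The main step concerns the exponents at which two orders are tied.

\begin{proposition}\label{PROP:critical}
Let $k\in\Ad$ and $\beta\coloneqq1/p_k-1$. The maximum of $yx^\beta$ on $\Omega$ is attained exactly at $(x_k,y_k)$ and $(x_{k^+},y_{k^+})$.
\end{proposition}

For this $k$ and $\beta$, define $f(x)\coloneqq y_k(x_k/x)^\beta$. This function is strictly convex, and by~\eqref{equ:pk} its graph passes through both of the points above. We need one estimate for $f$ between them.

\begin{lemma}\label{LEM:middle}
Suppose that $k^+=k+4$. Put $j\coloneqq k+2$ and $\psi\coloneqq x_j/f(x_j)$. Then
\[
\psi<j+\frac2{j-3}\qquad\text{and}\qquad3(j+1-\psi)>\frac{2\beta}{j-1}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:middle}]
We have $\psi=k(x_j/x_k)^{\beta+1}=k^+(x_j/x_{k^+})^{\beta+1}$. If $k=3$, then $\beta<12/5$, and so
\[
\psi<3(6/5)^{17/5}\le3(6/5)^3(1+2/25)<28/5 .
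\]
Both inequalities follow in this case.

Let $k\ge9$, so that $j\ge11$. Put $E\coloneqq8+4/(j-1)\le8.4$. Direct computation gives
\[
\psi^2=(j^2-4)\Bigl(\frac{x_{j-2}x_{j+2}}{x_j^2}\Bigr)^{-(\beta+1)}\qquad\text{and}\qquad\frac{x_{j-2}x_{j+2}}{x_j^2}=1-\frac{E}{(j-1)(j^2-4)} .
\]
Since $\beta+1<j-1$, Bernoulli's inequality yields
\[
\psi^2\le\frac{(j^2-4)^2}{j^2-4-E}=j^2-4+E+\frac{E^2}{j^2-4-E}\le j^2+4+\frac4{j-1}+\frac{71}{j^2-13}.
\]
For $j\ge11$ we have $71/(j^2-13)\le8/(j-3)$. Therefore $\psi^2<j^2+4+\frac{12}{j-3}<\bigl(j+\frac2{j-3}\bigr)^2$, which is the first inequality. It implies $3(j+1-\psi)>9/4>2\beta/(j-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:critical}]
Let $(x_*,y_*)$ maximize $yx^\beta$ on $\Omega$. Then $y_*\ge f(x_*)$. Since $y_*\le2/9$, comparison with $(x_3,y_3)$ shows that $x_*\ge2/3$. So~\eqref{equ:known} gives
\[
f(x_*)\le y_*\le x_*(1-x_*).
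\]
The function $f(x)-x(1-x)$ is strictly convex and vanishes at $x_k$ and $x_{k^+}$. Hence $x_*\in[x_k,x_{k^+}]$, and if $x_*$ is an endpoint then $(x_*,y_*)$ is one of the two claimed points. Suppose for a contradiction that $x_k<x_*<x_{k^+}$.

Choose weighted cancellative $3$-graphs $(\HH_i,w^{(i)})$ whose points converge to $(x_*,y_*)$. Replace $w^{(i)}$ by a weighting of $\HH_i$ that maximizes
\[
y\,x^\beta e^{-(x-x_*)^2}.
\]
These maxima tend to $y_*x_*^\beta$, and $yx^\beta\le y_*x_*^\beta$ on $\Omega$. So the new points also converge to $(x_*,y_*)$. By the Lagrange conditions, $w^{(i)}$ is $\lambda^{(i)}$-stationary, where $\lambda^{(i)}$ is the value of $y\bigl(\beta/x-2(x-x_*)\bigr)$ at $w^{(i)}$. In particular, $\lambda^{(i)}\to\beta y_*/x_*>0$.

Apply Lemma~\ref{LEM:clique} to $w^{(i)}$, in the form $m(3y+2\lambda x-2\lambda)\le3x-2\lambda$. The coefficient of $m$ tends to $\frac{y_*}{x_*}\bigl((3+2\beta)x_*-2\beta\bigr)$, which is positive because $x_*>1-1/k$ and $2\beta<3(k-1)$. Hence $\omega(w^{(i)})$ is bounded, and after passing to a subsequence it equals a constant $m$. Taking the limit and using $y_*\ge f(x_*)$, we obtain
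\begin{equation}\label{equ:P}
P(x_*)\ge0,\qquad\text{where}\qquad P(x)\coloneqq\frac{3x^2}{f(x)}+2\beta(m-1)-m(3+2\beta)x .
\end{equation}
The function $P$ is convex. For every integer $s\ge2$,
\begin{equation}\label{equ:Pvalues}
\frac{P(x_s)}{x_s}=3\Bigl(\frac{x_s}{f(x_s)}-m\Bigr)+\frac{2\beta(m-s)}{s-1}.
\end{equation}
For $s\in\{k,k^+\}$ this equals $(s-m)\bigl(3-\frac{2\beta}{s-1}\bigr)$, which has the sign of $s-m$ by~\eqref{equ:beta}.

\medskip
\textbf{Case 1:} $m\ge k^+$.

Then $P(x_k)<0$ and $P(x_{k^+})\le0$. Convexity gives $P(x_*)<0$, contradicting~\eqref{equ:P}.

\medskip
\textbf{Case 2:} $m\le\min\{k+2,\,k^+-1\}$.

Proposition~\ref{PROP:linear}(i), applied to each $w^{(i)}$, gives $y_*\le y_k-\lambda_k(x_*-x_k)$. On the other hand, $f'(x_k)=-\beta/k>-\lambda_k$ by~\eqref{equ:beta}. So convexity gives $f(x_*)>y_k-\lambda_k(x_*-x_k)\ge y_*$, a contradiction.

\medskip
\textbf{Case 3:} $k^+=k+4$ and $m=k+3$.

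Let $j\coloneqq k+2$. By~\eqref{equ:Pvalues} and the second inequality of Lemma~\ref{LEM:middle}, we have $P(x_j)<0$. Also $P(x_k)<0$, so~\eqref{equ:P} forces $x_*>x_j$. The first inequality of Lemma~\ref{LEM:middle} says that
\[
f(x_j)>\frac{j-3}{j(j-2)}=x_k(1-x_j).
\]
Thus the convex function $f(x)-x_k(1-x)$ vanishes at $x_k$ and is positive at $x_j$, so it is positive at $x_*$. This gives $y_*>x_k(1-x_*)$, contradicting Proposition~\ref{PROP:linear}(ii).

\medskip
These cases cover all values of $m$, and the proof is complete.
\end{proof}

\subsection{All exponents and stability}

\begin{proof}[Proof of Theorem~\ref{THM:density}]
Put $\phi_p(x,y)\coloneqq y^px^{1-p}$ and $c_p\coloneqq\max_{k\in\Ad}(k-1)/k^{1+p}$. We claim that the maximizers of $\phi_p$ on $\Omega$ are exactly the points $(x_k,y_k)$ with $k$ being $p$-optimal.

If $p=p_k$ for some $k$, this is Proposition~\ref{PROP:critical}. Otherwise $p_k<p<p_{k^-}$ for some $k$, and $\phi_p=\phi_{p_k}^{\theta}\phi_{p_{k^-}}^{1-\theta}$ with $\theta\in(0,1)$. Both factors are maximized at $(x_k,y_k)$, by Proposition~\ref{PROP:critical} and, when $k=3$, by the bound $y\le2/9$. So $(x_k,y_k)$ maximizes $\phi_p$, and every maximizer of $\phi_p$ maximizes both factors. The values of the two factors determine $x$ and $y$, and the claim follows.

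Let $\HH$ be a cancellative $3$-graph on $n$ vertices. Its uniform weighting gives the point $(x,y)=(2|\partial\HH|/n^2,\,6|\HH|/n^3)$ of $\Omega$. By Fact~\ref{FACT:holder},
\begin{equation}\label{equ:main}
\norm{\HH}_{2,p}\le(3|\HH|)^p|\partial\HH|^{1-p}=\tfrac12\phi_p(x,y)\,n^{2+p}\le\tfrac12c_p\,n^{2+p}.
\end{equation}
Facts~\ref{FACT:holder} and~\ref{FACT:F5}(iii) now give $\pi_{2,p}(F_5)\le c_p$, and balanced blowups give the reverse inequality.

For stability, consider a sequence of $F_5$-free $3$-graphs $\HH$ on $n\to\infty$ vertices with norm $(c_p/2-o(1))n^{2+p}$. It suffices to find a subsequence along which $\HH$ differs in $o(n^3)$ edges from a blowup of the required kind. By Fact~\ref{FACT:F5}(iii) we may assume that $\HH$ is cancellative. By~\eqref{equ:main}, every limit point of $(x,y)$ maximizes $\phi_p$. So we may assume that $(x,y)\to(x_k,y_k)$ for a $p$-optimal $k$.

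Theorem~\ref{THM:Liu} gives a subgraph $\HH'\subset\HH$ with $|\HH\setminus\HH'|=o(n^3)$ that lies in a blowup $\cS(V_1,\dots,V_k)$ with $\cS\in\mathrm{STS}(k)$. The norm of $\HH'$ is still $(c_p/2-o(1))n^{2+p}$, and $6|\HH'|/n^3\to y_k$. So~\eqref{equ:main} forces $2|\partial\HH'|/n^2\to x_k$. As $\partial\HH'$ is $k$-partite, every $V_i$ has size $n/k+o(n)$. The blowup then has $(y_k/6+o(1))n^3$ edges, so it differs from $\HH$ in $o(n^3)$ edges. Moving $o(n)$ vertices makes it balanced.
\end{proof}

\section{Proof of Theorem~\ref{THM:exact}}\label{SEC:exact}

Degree-stability fails for the $(2,p)$-norm, as shown in~\cite{CILLP} for $p=1/2$. We avoid this obstacle by bounding the norm by a linear function of $|\HH|$ and $|\partial\HH|$ that is exact on balanced blowups. The closest earlier result is due to Liu~\cite[Theorem~1.7]{Liu}, who maximized $|\HH|$ over cancellative $3$-graphs with $|\partial\HH|=|T^2(n,k)|$.

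\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Let $\HH$ range over a sequence of extremal $3$-graphs with $n\to\infty$. It suffices to prove (i) along a subsequence. By Theorem~\ref{THM:density}, we may fix a $p$-optimal $k$ and $\cS\in\mathrm{STS}(k)$ such that $|\HH\triangle\BB|=o(n^3)$ for a balanced blowup $\BB=\cS(V_1,\dots,V_k)$. Put $G\coloneqq\partial\HH$ and $\beta\coloneqq1/p-1$, and set
\[
q\coloneqq\lfloor n/k\rfloor,\qquad D\coloneqq(q+1)^p-q^p,\qquad\mu\coloneqq\frac{q^p}D-q=\frac{\beta n}k+O(1).
\]
By concavity, $d^p\le D(d+\mu)$ for every integer $d\ge1$, with equality for $d\in\{q,q+1\}$. Hence
\[
\norm{\HH}_{2,p}\le D\bigl(3|\HH|+\mu|G|\bigr).
\]
Define $g(N)\coloneqq3b(N,k)+\mu|T^2(N,k)|$, with $\mu$ as above. A balanced blowup on $n$ vertices with $b(n,k)$ edges has norm exactly $Dg(n)$. This shows that (ii) follows from (i). Since $\HH$ is extremal, it also shows that
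\begin{equation}\label{equ:lower}
3|\HH|+\mu|G|\ge g(n).
\end{equation}

Call a pair \textbf{crossing} if it meets two of the parts $V_i$. Let $L_i$ be the common link in $\BB$ of the vertices of $V_i$. The graphs $L_1,\dots,L_k$ partition the crossing pairs, and $|L_i|=(y_k/2+o(1))n^2$. For some $\eta=\eta(n)\to0$, all but $o(n)$ vertices $v$ of each $V_i$ satisfy $|L_\HH(v)\triangle L_i|\le\eta n^2$. We call these vertices \textbf{typical}.

Fix $\varepsilon\coloneqq1/(32k^2)$, and define
\[
W_i\coloneqq\bigl\{u\colon|L_\HH(u)\triangle L_i|\le\varepsilon n^2\bigr\},\qquad W\coloneqq\bigcup_{i\in[k]}W_i,\qquad R\coloneqq V(\HH)\setminus W .
\]
The sets $W_i$ are disjoint, and $W_i$ contains the typical vertices of $V_i$. So $|W_i\triangle V_i|=o(n)$ and $|R|=o(n)$. Any two vertices of $W_i$ have $\Omega(n^2)$ common link pairs, so $W_i$ is independent in $G$ by Fact~\ref{FACT:F5}(i). In particular, $G$ contains only $o(n^2)$ non-crossing pairs.

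\begin{claim}\label{CLAIM:R}
There is a constant $c>0$ such that, for large $n$, every $u\in R$ satisfies
\[
3d_\HH(u)+\mu\,d_G(u)\le\bigl((\tfrac32+\beta)y_k-c\bigr)n^2 .
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:R}]
Let $I$ be the set of indices $i$ such that $u$ is adjacent in $G$ to no typical vertex of $V_i$. Then $d_G(u)\le(1-|I|/k+o(1))n$. For $i\notin I$, Fact~\ref{FACT:F5}(i) gives $|L_\HH(u)\cap L_i|=o(n^2)$. Since $L_\HH(u)\subset G$, all but $o(n^2)$ pairs of $L_\HH(u)$ lie in $\bigcup_{i\in I}L_i$.

If $I=\emptyset$, then $3d_\HH(u)+\mu d_G(u)\le(\beta/k+o(1))n^2$. This suffices, because $\beta/k<(\frac32+\beta)y_k$ is equivalent to $2\beta<3(k-1)$, which holds by~\eqref{equ:beta}.

If $I=\{i\}$, then $u\notin W_i$ implies $d_\HH(u)\le(y_k/2-\varepsilon+o(1))n^2$. Together with $\mu d_G(u)\le(\beta y_k+o(1))n^2$, this gives the bound.

Suppose that $|I|\ge2$. Only $o(n^2)$ crossing pairs have degree at most two in $\HH$. By Fact~\ref{FACT:F5}(ii), each set $N_\HH(uv)$ therefore spans $o(n^2)$ crossing pairs, and so it has at most $n/k+o(n)$ vertices. Thus $2d_\HH(u)\le(1/k+o(1))n\,d_G(u)$, and
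\[
3d_\HH(u)+\mu\,d_G(u)\le\Bigl(\bigl(\tfrac32+\beta\bigr)\frac{k-2}{k^2}+o(1)\Bigr)n^2 .
\]
As $y_k=(k-1)/k^2$, this suffices too.
\end{proof}

Let $\BB'\coloneqq\cS(W_1,\dots,W_k)$. Call the edges of $\BB'\setminus\HH$ \textbf{missing}, and let $M$ be their number.

\begin{claim}\label{CLAIM:bad}
We have $|\HH[W]\setminus\BB'|\le M/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:bad}]
Call a pair \textbf{weak} if it lies in at least $n/(2k)$ missing edges. There are at most $6kM/n$ weak pairs. By the definition of the sets $W_i$, each vertex lies in at most $2\varepsilon n^2$ missing edges, and hence in at most $8k\varepsilon n=n/(4k)$ weak pairs.

Let $uvz\in\HH[W]\setminus\BB'$. Its vertices lie in three different sets $W_i$. Suppose that $uv$ is not weak. Then at least $n/(3k)$ vertices $z'$ satisfy $uvz'\in\HH\cap\BB'$, and they all lie in one set $W_l$ that does not contain $z$. By Fact~\ref{FACT:F5}(ii), each such pair $zz'$ has degree at most two in $\HH$, and so it is weak. This puts $z$ in too many weak pairs.

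Hence every edge of $\HH[W]\setminus\BB'$ is a triangle of weak pairs. The number of such triangles is at most $\frac13\cdot\frac{6kM}n\cdot\frac n{4k}=M/2$.
\end{proof}

Since $G[W]$ is $k$-partite, the two claims give
\[
3|\HH|+\mu|G|\le3|\BB'|-\tfrac32M+\mu|T^2(|W|,k)|+|R|\bigl((\tfrac32+\beta)y_k-c\bigr)n^2 .
\]
By Lemma~\ref{LEM:blowup}, we have $|\BB'|\le b(|W|,k)$. Adding a vertex to a smallest part of a balanced blowup shows that $g(N+1)-g(N)\ge\bigl((\frac32+\beta)y_k-o(1)\bigr)n^2$ for $|W|\le N<n$. Consequently,
\[
3|\HH|+\mu|G|\le g(n)-3\bigl(b(|W|,k)-|\BB'|\bigr)-\tfrac32M-(c-o(1))|R|n^2 .
\]
Comparison with~\eqref{equ:lower} yields $R=\emptyset$, $M=0$ and $|\BB'|=b(n,k)$. So $\HH=\BB'$ by Claim~\ref{CLAIM:bad}, and $\BB'$ is balanced by Lemma~\ref{LEM:blowup}.
\end{proof}

\section{Proof of Theorem~\ref{THM:expansion}}\label{SEC:expansion}

Put $h\coloneqq t+p(r-t)$, and let $e_s$ denote the $s$-th elementary symmetric polynomial. The complete $\ell$-partite $r$-graph with part sizes $\vec z=(z_1,\dots,z_\ell)$ has $(t,p)$-norm
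\[
\Phi(\vec z)\coloneqq\sum_{T\in\binom{[\ell]}t}\Bigl(\prod_{i\in T}z_i\Bigr)\,e_{r-t}\bigl((z_i)_{i\notin T}\bigr)^p .
\]
Write $\vec z=\vec z_0+\vec\delta$, where $\vec z_0\coloneqq(n/\ell,\dots,n/\ell)$ and $\sum_i\delta_i=0$. H\"older's inequality gives $\Phi\le\bigl(\binom rte_r\bigr)^pe_t^{1-p}$, with equality at $\vec z_0$. Maclaurin's inequalities give
\begin{equation}\label{equ:maclaurin}
e_t(\vec z)\le e_t(\vec z_0)\qquad\text{and}\qquad\frac{e_r(\vec z)}{e_r(\vec z_0)}\le\Bigl(\frac{e_2(\vec z)}{e_2(\vec z_0)}\Bigr)^{r/2}=\Bigl(1-\frac{|\vec\delta|^2}{2e_2(\vec z_0)}\Bigr)^{r/2}.
\end{equation}

\begin{lemma}\label{LEM:balanced}
Suppose that a complete $\ell$-partite $r$-graph on $n$ vertices has parts of size $(1/\ell+o(1))n$ and is not balanced. Then, for large $n$, moving a vertex from a largest part to a smallest part increases its $(t,p)$-norm.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:balanced}]
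The function $\Phi$ is symmetric, homogeneous of degree $h$, and smooth on the positive orthant. So on the hyperplane $\sum_i\delta_i=0$ we have
\[
\Phi(\vec z_0+\vec\delta)=\Phi(\vec z_0)-\kappa n^{h-2}|\vec\delta|^2+\Psi(\vec\delta),
\]
where $\kappa$ is a constant and, for $|\vec\delta|=o(n)$, the remainder $\Psi$ has gradient $O(n^{h-3}|\vec\delta|^2)$ and $\Psi(\vec 0)=0$. H\"older's inequality and~\eqref{equ:maclaurin} show that $\kappa>0$.

Let $\Delta$ be the difference between the largest and the smallest part size, so that $2\le\Delta=o(n)$. The move decreases $|\vec\delta|^2$ by $2(\Delta-1)$. It therefore increases $\Phi$ by $2\kappa n^{h-2}(\Delta-1)-O(n^{h-3}\Delta^2)$, which is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:expansion}]
Let $\HH$ range over a sequence of extremal $r$-graphs with $n\to\infty$. Every $\ell$-partite $r$-graph is $H_F^r$-free, so $\norm{\HH}_{t,p}\ge(1-o(1))\Phi(\vec z_0)$. By Theorem~\ref{THM:CILLP}, there is a complete $\ell$-partite $r$-graph $\KK$, with parts $V_1,\dots,V_\ell$ partitioning $V(\HH)$, such that $|\HH\setminus\KK|=o(n^r)$. Fact~\ref{FACT:holder} and~\eqref{equ:maclaurin} give $|\HH\cap\KK|\ge e_r(\vec z_0)-o(n^r)$. By~\eqref{equ:maclaurin} again, $|V_i|=n/\ell+o(n)$ for all $i$, and $|\HH\triangle\KK|=o(n^r)$.

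Let $\Gamma$ be the graph of pairs that lie in more than $|V(H_F^r)|\,n^{r-3}$ edges of $\HH$. It contains all but $o(n^2)$ of the pairs joining different parts. A random choice of vertices then shows the following.
\begin{itemize}
\item[(A)] If $U_i\subset V_i$ has size $\Omega(n)$ for each $i$, then $\Gamma$ contains a complete $\ell$-partite graph with $|V(F)|$ vertices in each $U_i$.
\end{itemize}
Pairs of $\Gamma$ can be extended greedily to edges of $\HH$ using unused vertices. Since $\HH$ is $H_F^r$-free, we obtain a second property.
\begin{itemize}
\item[(B)] $\Gamma$ is $F$-free. Moreover, if $uv\subset E\in\HH$, then $\Gamma\cup\{uv\}$ has no copy of $F$ that uses the edge $uv$ and avoids $E\setminus\{u,v\}$.
\end{itemize}
As $F$ is edge-critical, it has an edge whose removal leaves an $\ell$-colorable graph, and the two ends of this edge receive the same color. Deleting one of these ends also leaves an $\ell$-colorable graph. So (A) and (B) imply that, uniformly in $u$, every vertex $u$ has $o(n)$ neighbors in $\Gamma$ in some part $V_{i(u)}$.

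Let $W_i$ be the set of vertices that are adjacent in $\Gamma$ to all but at most $n/(4\ell)$ vertices outside $V_i$. By the previous paragraph, the sets $W_i$ are disjoint. Each $W_i$ contains all but $o(n)$ vertices of $V_i$. Put $W\coloneqq\bigcup_iW_i$ and $R\coloneqq V(\HH)\setminus W$, so that $|R|=o(n)$.

No edge $E\in\HH$ contains two vertices $u,v$ of the same $W_i$. Otherwise, apply (A) with $U_i=V_i\setminus E$ and, for $j\ne i$, with $U_j$ the set of common neighbors of $u$ and $v$ in $V_j\setminus E$. This gives a copy of $F$ with critical edge $uv$, contradicting (B).

Let $\KK'$ be the complete $\ell$-partite $r$-graph with parts $W_1,\dots,W_\ell$. Every $t$-set $T\subset W$ of positive degree in $\HH$ has degree $(1+o(1))d$ in $\KK'$, where $d\coloneqq\binom{\ell-t}{r-t}(n/\ell)^{r-t}$. It also satisfies
\[
d_\HH(T)\le d_{\KK'}(T)+\sum_{u\in R}d_{L_\HH(u)}(T).
\]
For an $(r-1)$-graph $L$ on $V(\HH)$, define
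\[
\gamma(L)\coloneqq p\,d^{\,p-1}\binom{r-1}t|L|+\sum_{S\in\binom{V(\HH)}{t-1}}d_L(S)^p .
\]
We bound each $d_\HH(T)^p$ with $T\subset W$ by the tangent line at $d_{\KK'}(T)$, and count the $t$-sets meeting $R$ separately. This gives
\begin{equation}\label{equ:gamma}
\norm{\HH}_{t,p}\le\norm{\KK'}_{t,p}+(1+o(1))\sum_{u\in R}\gamma(L_\HH(u)).
\end{equation}

Let $L_i$ be the link in $\KK$ of a vertex of $V_i$, and put $\gamma_0\coloneqq\gamma(L_1)=\Theta(n^{h-1})$. Then $\gamma(L_i)=(1+o(1))\gamma_0$ for all $i$. By a first-order Taylor expansion, adding one vertex to a complete $\ell$-partite $r$-graph with parts of size $(1/\ell+o(1))n$ increases its norm by $(1+o(1))\gamma_0$.

Now let $u\in R$ and $i\coloneqq i(u)$. Only $O(n^{r-2})$ members of $L_\HH(u)$ contain a non-neighbor of $u$ in $\Gamma$. Only $o(n^{r-1})$ members contain a neighbor of $u$ in $V_i$ or a vertex outside $\bigcup_j(V_j\cap W_j)$. The remaining members lie in $L_i$, because no edge has two vertices in one $W_j$. They also avoid the non-neighbors of $u$ outside $V_i$, of which there are more than $n/(4\ell)$ since $u\notin W_i$. So they form a subgraph of $L_i$ that omits $\Omega(n^{r-1})$ of its members.

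The function $\gamma$ is monotone and subadditive, and by Jensen's inequality $\gamma(L)=o(n^{h-1})$ whenever $|L|=o(n^{r-1})$. Omitting $\Omega(n^{r-1})$ members lowers its first term by $\Omega(n^{h-1})$. Therefore $\gamma(L_\HH(u))\le(1-c)\gamma_0$ for some constant $c>0$.

If $R\ne\emptyset$, then~\eqref{equ:gamma} shows that the complete $\ell$-partite $r$-graph with parts $W_1\cup R,W_2,\dots,W_\ell$ has larger norm than $\HH$, a contradiction. So $R=\emptyset$ and $\HH\subset\KK'$. Extremality gives $\HH=\KK'$, and Lemma~\ref{LEM:balanced} gives $\HH=T^r(n,\ell)$.
\end{proof}

\section{Concluding remarks}

Together with~\cite[Theorems~1.1 and~1.4]{CILLP}, our results give exact solutions of both problems for every $p>0$ and all large $n$. We have not estimated how large $n$ must be. For cancellative $3$-graphs, inequality~\eqref{equ:main} holds for every $n$, and it is tight whenever a $p$-optimal order divides $n$.

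Proposition~\ref{PROP:critical} also bears on the feasible region of cancellative $3$-graphs studied in~\cite{LM,Liu}. In logarithmic coordinates, the region lies below the segment joining $(x_k,y_k)$ to $(x_{k^+},y_{k^+})$ for every $k\in\Ad$. Between these points this improves the bound $y\le x(1-x)$. It does not determine the boundary, since the region meets the segment only at its ends.

In uniformity four, blowups of Steiner quadruple systems contain no copy of the generalized triangle $\{1234,1235,4567\}$. This suggests the following question.

\begin{problem}
Is it true that, for every $p\in(0,1)$, the $(3,p)$-Tur\'an density of $\{1234,1235,4567\}$ equals the maximum of $(k-1)(k-2)/k^{2+p}$ over all $k\equiv2,4\pmod6$?
\end{problem}

\end{document}
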